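\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{Inhomogeneous Navier--Stokes equations\\ with densities of Carleman type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and uniqueness for the two-dimensional inhomogeneous Navier--Stokes equations, for any $H^1$ initial velocity and any nonzero density $0\le\rho_0\in L^2$ such that
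\[
\int_1^\infty\log^+\frac1{\|(\rho_0-k)_+\|_2}\,\frac{dk}{k^{3/2}}=\infty .
\]
Vacuum is allowed. The condition holds for all $BMO$ densities, and more generally if $\|\rho_0\|_p=O(p^2\log^2p)$. The earlier theorem of Adogbo, Mucha and Szlenk required a growth slower than $\sqrt{\log p}$. The condition also holds for a generic density in $L^p$, for each $2\le p<\infty$. The exponent $2$ is sharp: for $1<p<2$, generic data admit no solution with velocity bounded in $H^1$, even for a short time. The main tool is an energy flux inequality for a density-weighted $K$-functional.
\end{abstract}

\section{Introduction}

The motion of a viscous incompressible fluid with variable density $\rho\ge0$, velocity $v$ and pressure $P$ is described by
\begin{equation}\label{INS}\tag{\textbf{INS}}
\begin{cases}
\rho_t+v\cdot\n\rho=0,\\
\rho\dot v-\Delta v+\n P=0,\qquad \dot v:=v_t+v\cdot\n v,\\
\dvg v=0,
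\end{cases}
\qquad\text{in }\R_+\times\Omega,
\end{equation}
with data $(\rho,v)|_{t=0}=(\rho_0,v_0)$. We have set the viscosity to $1$, which amounts to rescaling $\rho$ and $P$. Throughout, $\Omega$ is $\T^2$, or a bounded simply connected $C^2$ domain of $\R^2$ on whose boundary $v=0$. Smooth solutions conserve the momentum $\int\rho v$ on the torus, and in both cases they satisfy
\begin{gather}
\int\rho|v|^2(t)+2\int_0^t\|\n v\|_2^2=\int\rho_0|v_0|^2,\label{energy}\\
|\{\rho(t)>k\}|=|\{\rho_0>k\}|\quad\text{for all }k\ge0.\label{equi}
\end{gather}
In particular the mass and all Lebesgue norms $\|\rho\|_p$ are conserved. We ask how singular $\rho_0$ may be if every $H^1$ velocity is to generate a unique global solution.

For bounded densities the theory is well developed. Weak solutions are treated in the book of Lions \cite{Lions}. Ladyzhenskaya and Solonnikov \cite{LS} obtained unique global solutions for regular positive densities, and Danchin and Mucha \cite{DM} did so for $0\le\rho_0\in L^\infty$ and $v_0\in H^1$. Velocities that are merely in $L^2$ were studied by Danchin \cite{Dan}, by Hao, Shao, Wei and Zhang \cite{HSWZ}, and recently by Wang \cite{Wang}. All these works use an upper bound on $\rho_0$. At the other extreme, Li \cite{Li} constructed non-unique weak solutions on $\T^3$, with no energy inequality imposed, whose densities lie in $L^p$ for $p$ close to $1$.

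The closest work is that of Adogbo, Mucha and Szlenk \cite{AMS}. To our knowledge it contains the best available result for unbounded densities and large data. They prove global well-posedness for $v_0\in H^1$ and $\rho_0$ in
\[
\mathcal L=\big\{f:\ \|f\|_p^2\log(1+\|f\|_p)=o(\log p)\ \text{as }p\to\infty\big\}.
\]
If $\inf\rho_0>0$, they allow $\rho_0\in\mathcal Y_0=\{f:\|f\|_p=o(p)\}$. They single out $BMO$ as a natural class which their strategy does not seem to reach.

Our class contains $\mathcal L$, $\mathcal Y_0$ and $BMO$, with no lower bound on the density. It also contains functions that belong to no $L^p$ with $p>2$.

\section{The Results}

Let $V$ be the space of divergence-free fields in $H^1_0(\Omega)$, or in $H^1(\T^2)$. Let $L^p_+$ be the nonnegative cone of $L^p(\Omega)$. We set
\begin{equation}\label{class}
\eps_f(k):=\|(f-k)_+\|_2,\qquad
\K:=\Big\{f\in L^2_+:\ \int_1^\infty\log^+\frac1{\eps_f(k)}\,\frac{dk}{k^{3/2}}=\infty\Big\}.
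\end{equation}
Here $\log^+(1/0)=\infty$, so that $L^\infty_+\subset\K$.

Let $p>1$ and $(\rho_0,v_0)\in L^p_+\times V$. By an \emph{$H^1$-solution} on $[0,T]$ we mean a pair $\rho\in L^\infty(0,T;L^p_+)$, $v\in L^\infty(0,T;V)$ with the following properties. First,
\[
\int_0^T\!\!\int\rho(\psi_t+v\cdot\n\psi)=-\int\rho_0\psi(0),\qquad
\int_0^T\!\!\int\big(\rho v\cdot(\phi_t+v\cdot\n\phi)-\n v:\n\phi\big)=-\int\rho_0v_0\cdot\phi(0)
\]
for all $\psi\in C^\infty_c([0,T)\times\overline\Omega)$ and all divergence-free $\phi\in C_c^\infty([0,T)\times\Omega)$. Second, for a.e.\ $t$, \eqref{energy} holds with ``$\le$'' and
\begin{equation}\label{major}
\int(\rho(t)-k)_+\le\int(\rho_0-k)_+\quad\text{for all }k\ge0.
\end{equation}
Condition \eqref{major} is a weak form of \eqref{equi}. It gives $\|\rho(t)\|_q\le\|\rho_0\|_q$ for $1\le q\le\infty$, and it is automatic if $p\ge2$ (Lemma \ref{DL}).

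\begin{thm}\label{main}
Let $\rho_0\in\K$ with $M:=\int\rho_0>0$, and let $v_0\in V$. Then \eqref{INS} has a global solution $(\rho,v,\n P)$, which is the only $H^1$-solution with these data on any interval $[0,T]$. It satisfies \eqref{energy} and \eqref{equi}, and it conserves momentum if $\Omega=\T^2$. Moreover, for all $T>0$,
\begin{equation}\label{reg1}
\begin{gathered}
\rho,\ \sqrt\rho\,v\in C(\R_+;L^2),\qquad v\in L^\infty(\R_+;V),\qquad \n^2v,\ \n P\in L^2(\R_+;L^{4/3}),\\
\sqrt\rho\,\dot v\in L^2(\R_+;L^2),\qquad\sqrt{t\rho}\,\dot v\in L^\infty(0,T;L^2),\qquad\sqrt t\,\dot v\in L^2(0,T;H^1).
\end{gathered}
\end{equation}
If in addition $\rho_0\in L^p$ for some $2<p<\infty$, then $\rho\in C(\R_+;L^p)$, the second line of \eqref{reg1} also holds with $v_t$ in place of $\dot v$, and
\begin{equation}\label{reg2}
\begin{gathered}
\n^2v,\ \n P\in L^2(\R_+;L^{\frac{2p}{p+1}}),\qquad\n v\in L^1(0,T;L^\infty),\qquad v\in H^\gamma(0,T;H^1)\ \text{ for }\gamma<\tfrac12,\\
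\sqrt t\,\n^2v,\ \sqrt t\,\n P\in L^q(0,T;L^\lambda)\quad\text{for }2\le q\le\infty,\quad \tfrac1\lambda>\tfrac2{qp}+\big(1-\tfrac2q\big)\tfrac{p+1}{2p}.
\end{gathered}
\end{equation}
\end{thm}

The following consequences are derived in Appendix \ref{appB}.

\begin{cor}\label{cor}
The conclusions of Theorem \ref{main} hold for every $v_0\in V$ in each of the following cases.
\begin{enumerate}
\item[(i)] The density $\rho_0\ge0$ is nonzero and satisfies Carleman's condition $\sum_{n\ge2}\|\rho_0\|_n^{-1/2}=\infty$. This covers $\|\rho_0\|_p=O(p^2\log^2p)$, hence $BMO$, $L^{\exp}$, $\mathcal Y_0$ and $\mathcal L$.
\item[(ii)] The density belongs to $(\K\cap L^p)\setminus\{0\}$, where $2\le p<\infty$. This set is a dense $G_\delta$ in $L^p_+$.
\end{enumerate}
\end{cor}

In case (i) we may let $p\to\infty$ in \eqref{reg2}. We thus recover all the regularity stated in \cite[Theorems 2.1 and 2.4]{AMS}. The model singularity there is $\log\log|\log|x||$, while here $|\log|x||^2$ is admissible.

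Our second result shows that the range of $p$ in (ii) is optimal.

\begin{thm}\label{ill}
Let $1<p<2$. The data $(\rho_0,v_0)$ that admit an $H^1$-solution on $[0,T]$ for some $T>0$ form a meagre subset of the complete metric space $L^p_+\times V$.
\end{thm}

The analogue of $\K$ defined with $L^p$ in place of $L^2$ is residual in $L^p_+$ (Appendix \ref{appB}). Hence Theorem \ref{main} becomes false if the exponent $2$ in \eqref{class} is lowered.

\begin{rmq}\label{local}
Without the integral condition, the proofs give local existence for every nonzero $\rho_0\in L^2_+$, and uniqueness if $\rho_0\in L^p$ with $p>2$. The local result in \cite[Remark 2.3]{AMS} assumes $p>3$. We do not decide whether solutions are global for \emph{every} $\rho_0\in L^p_+$, $2\le p<\infty$. In particular we do not claim that the integral condition is necessary.
\end{rmq}

We now describe the proof. We split the density at a height $k$:
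\[
\rho^\flat:=\min\{\rho,k\},\qquad\rho^\sharp:=(\rho-k)_+.
\]
We test the momentum equation by $\dot v$, following Hoff \cite{Hoff}, and treat the pressure by Hardy--$BMO$ duality, as in \cite{LSZ,HSWZ,Wang}. For $X=\|\n v\|_2^2$ this gives $X'\le CkX^2$ as long as $\eps_{\rho_0}(k)X$ is small. An Osgood argument based on this inequality would lead to the weight $k^{-2}$ in \eqref{class}.

To reach $k^{-3/2}$, we follow the energy and the dissipation carried by the small scales. This idea comes from the work of Barbato, Morandin and Romito \cite{BMR}, who proved a conjecture of Tao \cite{Tao} on the hyperdissipative Navier--Stokes system. Their Fourier shells are not adapted to a rough density with vacuum. We use instead Peetre's $K$-functional between $L^2(\rho(t)dx)$ and $\dot H^1$,
\begin{equation}\label{F}
F_\tau(t):=\min_{w\in V}\Big\{\int\rho(t)|v(t)-w|^2+\tau\|\n w\|_2^2\Big\}.
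\end{equation}
It obeys a flux inequality (Lemma \ref{flux}), which leads to a differential inequality in the scale $\tau$.

For uniqueness we measure the difference of two densities in a negative Sobolev norm, as in \cite{HSWZ}. No Lipschitz bound on $v$ is available when $\rho_0$ is only in $L^2$. We therefore transport by the part of $v$ generated by $\rho^\flat$, and use \eqref{class} once more to control the remainder.

\section{Sobolev regularity}

In this section and the next, a \emph{regular solution} is the global solution issued from a smooth density bounded away from zero and a velocity $v_0\in V\cap C_c^\infty(\Omega)$; see \cite{LS} and \cite[Theorem 2.1]{DM}. It has $v\in C(\R_+;V)$ and $\n v\in L^1_{loc}(\R_+;L^\infty)$. Locally in $t>0$, the density is Lipschitz, $v\in L^\infty(H^2)$ and $v_t\in L^2(H^1)$. Hence the right-hand side of
\[
\rho\,\partial_tv_t-\Delta v_t+\n P_t=-\rho_t\dot v-\rho v_t\cdot\n v-\rho v\cdot\n v_t
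\]
is locally in $L^2(L^2)$. The linear $L^2$ theory then gives $v\in H^2(L^2)\cap H^1(H^2)$ and $P\in H^1(H^1)$ locally in $t>0$, which justifies all the computations below. Pressures have mean zero, $(\n v)_{ij}=\partial_jv^i$, and
\[
X:=\|\n v\|_2^2,\qquad Y:=\|\sqrt\rho\,\dot v\|_2^2,\qquad\eps(k):=\eps_{\rho_0}(k)=\|\rho^\sharp(t)\|_2 .
\]

\begin{prop}\label{H1}
Let $f\in\K$ and $R\ge1$. Every regular solution with
\begin{equation}\label{hyp}
\eps(k+1)\le\eps_f(k)\quad(k\ge1),\qquad\|\rho_0\|_2+\|\sqrt{\rho_0}v_0\|_2^2+\|\n v_0\|_2^2+M^{-1}\le R
\end{equation}
satisfies
\[
\sup_{t\ge0}\|v(t)\|_{H^1}^2+\int_0^\infty Y\,dt\le C(f,R,\Omega).
\]
\end{prop}

The proof rests on four lemmas, in which all constants depend only on $\Omega$.

\begin{lem}\label{split}
Let $w\in V$ solve $-\Delta w+\n q=\rho g$, and put $G=\|\sqrt\rho\,g\|_2$. Then
\begin{equation}\label{L4}
\|\n w\|_4+\|q\|_4+\|\n^2w\|_{4/3}+\|\n q\|_{4/3}\le C\|\rho_0\|_2^{1/2}G.
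\end{equation}
For each $k\ge1$ one can write $(w,q)=(w^\flat,q^\flat)+(w^\sharp,q^\sharp)$ with
\[
\|\n w^\flat\|_{H^1}+\|q^\flat\|_{H^1}\le C\sqrt k\,G,\qquad\|\n w^\sharp\|_4+\|q^\sharp\|_4\le C\sqrt{\eps(k)}\,G.
\]
\end{lem}

\begin{proof}
H\"older's inequality gives $\|\rho g\|_{4/3}\le\|\rho_0\|_2^{1/2}G$, $\|\rho^\flat g\|_2\le\sqrt k\,G$ and $\|\rho^\sharp g\|_{4/3}\le\sqrt{\eps(k)}\,G$. Let $(w^\sharp,q^\sharp)$ be the Stokes solution with force $\rho^\sharp g$. The claims follow from \eqref{stokes} and $W^{1,4/3}\subset L^4$.
\end{proof}

\begin{lem}\label{enstrophy}
Put $\Pi:=\int P\tr((\n v)^2)$. There are $c_0,C_0>0$ such that, whenever $k\ge1$ and $\eps(k)\|\rho_0\|_2X\le c_0$,
\begin{equation}\label{Xineq}
|\Pi|\le\tfrac14Y+C_0kX^2\qquad\text{and}\qquad X'+Y\le2C_0kX^2 .
\end{equation}
\end{lem}

\begin{proof}
We test the momentum equation by $\dot v$, which vanishes on $\partial\Omega$ and has divergence $\tr((\n v)^2)$. This gives
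\[
\tfrac12X'+Y=\Pi-\int\n v:(\n v)^2 .
\]
A trace-free $2\times2$ matrix satisfies $A^2=-(\det A)\mathrm{Id}$, so the last integrand vanishes. Lemma \ref{split} with $g=-\dot v$ and \eqref{clms} yield
\[
|\Pi|\le C\|\n P^\flat\|_2X+\|P^\sharp\|_4\|\n v\|_4\sqrt X\le C\sqrt{kY}X+C\big(\eps(k)\|\rho_0\|_2X\big)^{1/2}Y .
\]
We conclude by Young's inequality.
\end{proof}

The functional \eqref{F} is nondecreasing in $\tau$. The choices $w=0$ and $w=v$ give
\begin{equation}\label{Ftriv}
F_\tau\le\min\{\|\sqrt\rho\,v\|_2^2,\ \tau X\}.
\end{equation}

\begin{lem}[Flux inequality]\label{flux}
If $0<\tau\le1\le k$ and $\eps(k)\le\tau$, then for a.e.\ $t>0$
\begin{equation}\label{fluxineq}
\partial_tF_\tau+2\Big(X-\frac{F_\tau}\tau\Big)\le C_1\sqrt{\frac k\tau}\,\sqrt X\,F_\tau .
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be the minimizer in \eqref{F}, and let $z=v-w$. The Euler--Lagrange equation is
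\begin{equation}\label{EL}
\tau(-\Delta w+\n q)=\rho z .
\end{equation}
Testing it by $z$ shows that $F_\tau=\tau\int\n w:\n v$. The minimization problem is coercive and its coefficients are locally Lipschitz in $t>0$, so $w$ is locally Lipschitz with values in $V$. By minimality, the terms containing $w_t$ cancel in $\partial_tF_\tau$. Using the mass equation, and then the momentum equation tested by $z$, we find
\[
\tfrac12\partial_tF_\tau=\int\rho z\cdot(\dot v-v\cdot\n w)=-\Big(X-\frac{F_\tau}\tau\Big)-\int\rho z\cdot(v\cdot\n w).
\]
We insert \eqref{EL} in the last term and integrate by parts:
\begin{equation}\label{tri}
\int\rho z\cdot(v\cdot\n w)=\tau\int\partial_lw^i\,\partial_lv^j\,\partial_jw^i-\tau\int q\tr(\n v\n w).
\end{equation}
Put $b=\sqrt{F_\tau/\tau}$ and $\lambda=\sqrt{k/\tau}\ge1$. Then $\|\n w\|_2\le b$, and Lemma \ref{split} applies with $G=\|\sqrt\rho\,z\|_2/\tau\le b/\sqrt\tau$. Since $\eps(k)\le\tau$, it gives
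\[
\|\n w^\sharp\|_4+\|q^\sharp\|_4\le Cb,\qquad\|\n w^\flat\|_{H^1}+\|q^\flat\|_{H^1}\le C\lambda b .
\]
In particular $\|\n w^\flat\|_2\le Cb$, and Ladyzhenskaya's inequality yields $\|\n w\|_4^2\le C\lambda b^2$. By \eqref{clms}, the modulus of \eqref{tri} is at most
\[
C\tau\sqrt X\big(\|\n w\|_4^2+\|\n q^\flat\|_2\|\n w\|_2+\|q^\sharp\|_4\|\n w\|_4\big)\le C\tau\sqrt X\,\lambda b^2=C\lambda\sqrt X\,F_\tau .\qedhere
\]
\end{proof}

\begin{lem}\label{key}
Let $E>0$ with $E\ge\|\sqrt{\rho_0}v_0\|_2^2$. Let $\kappa:(0,1]\to[1,\infty)$ be nonincreasing and satisfy
\begin{equation}\label{kappa}
\eps(\kappa(\tau))\le\tau\min\Big\{1,\frac{c_0}{E\|\rho_0\|_2}\Big\}.
\end{equation}
If $0<\tau_1\le\min\{1,t\}$ and $X(t)>E/\tau_1$, then
\begin{equation}\label{keyineq}
\int_{E/X(t)}^{\tau_1}\frac{d\tau}{\tau\sqrt{\kappa(\tau)}}\le C\sqrt E .
\end{equation}
\end{lem}

\begin{proof}
The time $t$ is fixed. For $\tau,\sigma\in(0,\tau_1]$ define
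\[
U(\tau):=\sup_{s\in[t-\tau,t]}F_\tau(s)+\int_{t-\tau}^tX\,ds,\qquad d\mu:=\frac{d\tau}{\tau\sqrt{\kappa(\tau)}},\qquad I(\sigma):=\int_0^\sigma U\,d\mu .
\]
The function $U$ is positive and nondecreasing. By \eqref{energy} and \eqref{Ftriv}, $U\le2E$ and $U(\tau)\le2\tau\sup_{[0,t]}X$. Thus $0<I<\infty$.

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{step1}
I(\sigma)\le\frac{4U(\sigma)}{\sqrt{\kappa(\sigma)}}+CU(\sigma)^{3/2}.
\end{equation}
Choose $s_0\in(t-\sigma,t-\sigma/2)$ with $X(s_0)\le2U(\sigma)/\sigma$. For $\tau\le\sigma/2$ set
\[
B(\tau):=\tau X(s_0)+C_1\sqrt{\frac{\kappa(\tau)}\tau}\int_{s_0}^t\sqrt X\,F_\tau\,ds .
\]
We integrate \eqref{fluxineq} from $s_0$, with $k=\kappa(\tau)$. Since $F_\tau\le\tau X$, we obtain
\[
\sup_{[s_0,t]}F_\tau\le B(\tau),\qquad2\int_{s_0}^t\Big(X-\frac{F_\tau}\tau\Big)ds\le B(\tau).
\]
As $[t-\tau,t]\subset[s_0,t]$, it follows that $\int_{t-\tau}^tX\le\frac32B(\tau)$, and so $U(\tau)\le3B(\tau)$. For $s\in[s_0,t]$ we have $F_\tau(s)\le\min\{\tau X(s),U(\sigma)\}$, whence
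\[
\int_0^{\sigma/2}F_\tau(s)\,\tau^{-3/2}d\tau\le4\sqrt{X(s)U(\sigma)} .
\]
Consequently,
\[
\int_0^{\sigma/2}B\,d\mu\le\frac{\sigma X(s_0)}{2\sqrt{\kappa(\sigma)}}+4C_1\sqrt{U(\sigma)}\int_{s_0}^tX\,ds\le\frac{U(\sigma)}{\sqrt{\kappa(\sigma)}}+4C_1U(\sigma)^{3/2}.
\]
Since also $\int_{\sigma/2}^\sigma U\,d\mu\le U(\sigma)/\sqrt{\kappa(\sigma)}$, we get \eqref{step1}.

\medskip\noindent\textbf{Step 2.} Let $E/X(t)\le\sigma\le\tau_1$, so that $X(t)\ge E/\sigma$. By \eqref{energy}, $X\le E/(2\sigma)$ at some point of $[t-\sigma,t]$. Hence there is a subinterval on which $X$ goes from $E/(2\sigma)$ to $E/\sigma$ while staying between these values. On it, \eqref{kappa} allows us to use \eqref{Xineq} with $k=\kappa(\sigma)$, so $(\log X)'\le2C_0\kappa(\sigma)X$. Integration gives
\begin{equation}\label{step2}
\log2\le2C_0\,\kappa(\sigma)U(\sigma).
\end{equation}

\medskip\noindent\textbf{Step 3.} By \eqref{step1} and \eqref{step2}, $I\le CU^{3/2}$ on $[E/X(t),\tau_1]$. Therefore, a.e.\ on this interval,
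\[
\frac d{d\sigma}I^{1/3}=\frac{U}{3I^{2/3}}\cdot\frac1{\sigma\sqrt{\kappa(\sigma)}}\ge\frac c{\sigma\sqrt{\kappa(\sigma)}} .
\]
As $I(\tau_1)^{1/3}\le CU(\tau_1)^{1/2}\le C\sqrt E$, integration gives \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{H1}]
Choose $k_0\ge2$ with $2R^2\eps_f(k_0-1)\le c_0$. As long as $X\le2R$, \eqref{Xineq} gives $X'+Y\le8C_0k_0R^2$. Hence
\begin{equation}\label{short}
X(t)+\int_0^tY\le2R\qquad\text{for }t\le\tau_1:=\min\{1,(8C_0k_0R)^{-1}\}.
\end{equation}
So far we have only used $f\in L^2$.

Put $\gamma_0=\min\{1,c_0R^{-2}\}$ and $k(\tau)=\min\{k\ge1:\eps_f(k)\le\gamma_0\tau\}$. Then $\kappa(\tau)=2k(\tau)$ satisfies \eqref{kappa} with $E=R$. By Fubini's theorem,
\[
\int_0^1\frac{d\tau}{\tau\sqrt{k(\tau)}}=\frac12\int_0^1\!\!\int_1^\infty\mathbf 1_{\{\eps_f(k)\le\gamma_0\tau\}}\frac{dk}{k^{3/2}}\frac{d\tau}\tau=\frac12\int_1^\infty\log^+\frac{\gamma_0}{\eps_f(k)}\,\frac{dk}{k^{3/2}}=\infty .
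\]
Thus \eqref{keyineq} bounds $X(t)$ for all $t\ge\tau_1$. Altogether, $X\le\bar X=\bar X(f,R,\Omega)$ on $\R_+$.

Now fix $\bar k\ge2$ with $\eps_f(\bar k-1)R\bar X\le c_0$. Then \eqref{Xineq} holds at all times with $k=\bar k$, and \eqref{energy} gives $\int_0^\infty Y\le R+C_0\bar k\bar XR$. The full $H^1$ norm is controlled by \eqref{poincare}.
\end{proof}

\begin{rmq}
If $\rho_0\le1$, one may take $\kappa\equiv1$, and \eqref{keyineq} gives $\min\{1,t\}X(t)\le Ee^{C\sqrt E}$. Gronwall's lemma applied to \eqref{Xineq} gives the factor $e^{CE}$ instead.
\end{rmq}

\section{Weighted estimates}

\begin{prop}\label{weighted}
Under the assumptions of Proposition \ref{H1}, for every $T>0$,
\begin{equation}\label{west}
\sup_{0<t\le T}t\big(Y+\|\n v\|_4^2\big)+\int_0^Tt\|\dot v\|_{H^1}^2\,dt\le C(f,R,\Omega,T).
\end{equation}
\end{prop}

\begin{proof}
We adapt the computation for bounded densities in \cite{LSZ,HSWZ}. Write $D=\partial_t+v\cdot\n$ and $S=\n v-P\,\mathrm{Id}$, so that $\rho\dot v^i=\partial_jS_{ij}$. Applying $D$ gives
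\[
\rho D\dot v^i=\partial_j(DS_{ij})-\partial_l(S_{ij}\partial_jv^l),\qquad DS=\n\dot v-(\n v)^2-(DP)\,\mathrm{Id}.
\]
We test by $\dot v$:
\[
\tfrac12Y'+\|\n\dot v\|_2^2=\int DP\,\dvg\dot v+\int(\n v)^2:\n\dot v+\int S_{ij}\,\partial_jv^l\,\partial_l\dot v^i .
\]
Since $\dvg\dot v=\tr((\n v)^2)$ and $\tr((\n v)^3)=0$, the first term on the right equals $\Pi'-2\int P\tr(\n v\n\dot v)$.

Let $\Psi=\frac12Y-\Pi+C_0\bar k\bar X^2$. By \eqref{Xineq}, $\frac14Y\le\Psi\le Y+C$. Using \eqref{L4}, we obtain
\[
\Psi'+\|\n\dot v\|_2^2\le C\|\n\dot v\|_2\|\n v\|_4\big(\|\n v\|_4+\|P\|_4\big)\le\tfrac12\|\n\dot v\|_2^2+CY\Psi .
\]
Hence $(t\Psi)'+\frac t2\|\n\dot v\|_2^2\le\Psi+CY\,t\Psi$. Both $Y$ and $\Psi$ are bounded in $L^1(0,T)$; in particular $t\Psi\to0$ along a sequence $t\to0$. Gronwall's lemma, \eqref{L4} and \eqref{poincare} give \eqref{west}.
\end{proof}

\subsection{Shift of integrability}

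\begin{lem}\label{shift}
Let a solution with $M>0$ satisfy \eqref{equi} and \eqref{reg1}, and let $\rho_0\in L^p$ with $2<p<\infty$. Then \eqref{reg2} holds, and so does the second line of \eqref{reg1} with $v_t$ in place of $\dot v$.
\end{lem}

\begin{proof}
By \eqref{stokes} and the H\"older and Sobolev inequalities, for $2<s<p$,
\[
\|(\n^2v,\n P)\|_{\frac{2p}{p+1}}\le C\sqrt Y,\qquad\|(\n v,P)\|_{W^{1,s}}\le C\|\dot v\|_{H^1}.
\]
These bounds and interpolation give the statements on $\n^2v$ and $\n P$. Taking $q>2$ close to $2$, we may choose $\lambda>2$. Then $\sqrt t\,\n v\in L^q(0,T;L^\infty)$, so $\n v\in L^1(0,T;L^\infty)$.

Next, with $\frac1m=\frac14-\frac1{2p}$,
\begin{gather*}
\|\sqrt\rho\,v\cdot\n v\|_2\le\|\rho\|_p^{1/2}\|v\|_m\|\n v\|_4\le C\sqrt Y,\\
\|v\cdot\n v\|_{H^1}\le C\|v\|_{H^1}\|\n v\|_{W^{1,s}}\le C\|\dot v\|_{H^1}.
\end{gather*}
Thus $v_t$ inherits the bounds of $\dot v$. In particular $\|v(t+h)-v(t)\|_{H^1}^2\le C\log(1+h/t)$. The integral of the right-hand side over $(0,T)$ is $O(h|\log h|)$ as $h\to0$, which gives the $H^\gamma$ regularity.
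\end{proof}

\section{Existence and uniqueness of solutions}

In this section we prove Theorem \ref{main}.

\subsection{Existence}

Extend $\rho_0$ by zero outside $\Omega$, and put $\rho_0^n=\eta_n*\rho_0+1/n$, where $\eta_n$ is a standard mollifier. Choose $v_0^n\in V\cap C_c^\infty(\Omega)$ converging to $v_0$ in $V$. By Jensen's inequality,
\[
(\rho^n_0-k-1)_+\le\eta_n*(\rho_0-k)_+ .
\]
So the corresponding regular solutions $(\rho^n,v^n)$ satisfy \eqref{hyp} with $f=\rho_0$ and a fixed $R$.

By Propositions \ref{H1} and \ref{weighted} and by \eqref{L4}, $v^n$ is bounded in $L^\infty(\R_+;V)\cap L^2(0,T;W^{2,4/3})$. For $0<\delta<T$ it is also bounded in $L^\infty(\delta,T;W^{1,4})\cap H^1(\delta,T;L^4)$. By Ascoli's theorem, a subsequence converges to some $v$ uniformly on every $[\delta,T]\times\overline\Omega$. By interpolation it also converges in $L^2(0,T;V)$. Lemma \ref{DL} then gives $\rho^n\to\rho$ in $C([0,T];L^2)$, the identity \eqref{equi}, and $\rho\in C(\R_+;L^p)$ whenever $\rho_0\in L^p$. Moreover $\dot v^n\rightharpoonup\dot v$ in $L^2(\delta,T;H^1)$.

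These convergences let us pass to the limit in the equations, in the weak formulation, in \eqref{energy} for each $t$, and in all the estimates. Constant test fields give the conservation of momentum on $\T^2$.

The continuity of $\sqrt\rho\,v$ at $t>0$ is clear. At $t=0$, take $\phi\in V\cap C_c^\infty(\Omega)$. The weak formulation and \eqref{energy} give $\int\rho|v-\phi|^2(t)\to\int\rho_0|v_0-\phi|^2$, while $\sqrt{\rho(t)}\phi\to\sqrt{\rho_0}\phi$ in $L^2$. Letting $\phi\to v_0$ in $V$ proves the continuity. Thus \eqref{reg1} holds, and Lemma \ref{shift} provides the remaining regularity.

\subsection{Uniqueness}

Let $(\bar\rho,\bar v)$ be the solution just constructed, and let $(\rho,v)$ be an $H^1$-solution on $[0,T]$ with the same data. Set
\[
u=v-\bar v,\qquad H=\int\rho|u|^2,\qquad a=\bar v_t+\bar v\cdot\n\bar v,\qquad\alpha=\|a\|_{H^1}.
\]
Since $\rho_0\in\K$ and $\int_1^\infty k^{1/3-3/2}dk<\infty$, there are arbitrarily large $k$ such that
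\[
\eps_{\rho_0}(k)\le t_0:=\exp(-k^{1/3})<T.
\]
Fix such a $k$. The constants below may depend on $T$ and on both solutions, but not on $k$. Fix $2<r<9/4$ and put $\Lambda=1+\|\rho_0^\flat\|_{9/4}$. Interpolation and $t\alpha^2\in L^1(0,T)$ give
\begin{equation}\label{alpha}
\Lambda\le Ck^{1/9},\qquad\int_{t_0}^T\alpha\le C\sqrt{\log(T/t_0)}\le Ck^{1/6},\qquad\int_{t_0}^T(t_0\alpha+t_0^2\alpha^2)\le C\sqrt{t_0}.
\end{equation}
Let $\bar v^\sharp$ be the Stokes solution with force $-\bar\rho^\sharp a$, and let $\bar v^\flat=\bar v-\bar v^\sharp$. By \eqref{stokes},
\begin{equation}\label{vsplit}
\|\bar v^\sharp\|_{W^{1,4}}\le C\|\bar\rho^\sharp a\|_{4/3}\le Ct_0\alpha,\qquad\beta:=\|\n\bar v^\flat\|_\infty\le C\|\bar\rho^\flat a\|_r\le C\Lambda\alpha .
\end{equation}

\medskip\noindent\textbf{Step 1: the densities.} By Lemma \ref{DL}, $\rho^\flat$ and $\bar\rho^\flat$ are transported by $v$ and $\bar v$. So $\theta=\rho^\flat-\bar\rho^\flat$ vanishes at $t=0$ and satisfies
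\[
\theta_t=-\dvg(\rho^\flat v-\bar\rho^\flat\bar v),\qquad\text{that is,}\qquad\theta_t+\dvg(\theta\bar v^\flat)=-\dvg(\rho^\flat u+\theta\bar v^\sharp).
\]
The first form gives $|\int\theta(t_0)\phi|\le C\Lambda t_0\|\n\phi\|_{r'}$. In the second form we have
\[
\|\rho^\flat u+\theta\bar v^\sharp\|_r\le C\Lambda(\|u\|_{H^1}+t_0\alpha).
\]
We test the second form on $[t_0,t]$ by the function that is transported by $\bar v^\flat$ and equals a given smooth $\phi$ at time $t$. The flow of $\bar v^\flat$ is bi-Lipschitz and preserves $\Omega$ and the Lebesgue measure. Hence, at time $s$, the gradient of the test function has $L^{r'}$ norm at most $\exp(\int_s^t\beta)\|\n\phi\|_{r'}$. By density, for all $\phi\in W^{1,r'}$,
\begin{equation}\label{dual}
\Big|\int\theta(t)\phi\Big|\le C\Lambda\,\omega(t)\|\n\phi\|_{r'},\quad\text{where}\quad\omega'=\beta\omega+\|u\|_{H^1}+t_0\alpha,\quad\omega(t_0)=t_0 .
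\end{equation}
By Young's inequality,
\begin{equation}\label{omega}
\Big(\frac{\omega^2}t\Big)'=2\beta\frac{\omega^2}t+2\frac\omega t\big(\|u\|_{H^1}+t_0\alpha\big)-\frac{\omega^2}{t^2}\le2\beta\frac{\omega^2}t+2\|u\|_{H^1}^2+2t_0^2\alpha^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the velocities.} We use Lemma \ref{relative} with $w(t)=\bar v(\max\{t,t_0\})$. Both velocities lie in $L^\infty(0,T;V)$, and $\|\n\bar v(t_0)\|_4\le Ct_0^{-1/2}$. So for either solution the time integrals over $[0,t_0]$ in \eqref{rel} are $O(\sqrt{t_0})$. For $(\bar\rho,\bar v)$, \eqref{rel} is an equality, and at $t=t_0$ it gives $\int\rho_0|v_0-w(0)|^2\le C\sqrt{t_0}$.

Now apply \eqref{rel} to $(\rho,v)$, and use $\int\n\bar v:\n u=-\int\bar\rho\,a\cdot u$. For a.e.\ $t>t_0$ we get
\[
\tfrac12H(t)+\int_{t_0}^t\|\n u\|_2^2\le C\sqrt{t_0}-\int_{t_0}^t\!\!\int\big((\rho-\bar\rho)\,a\cdot u+\rho u\cdot(u\cdot\n\bar v)\big).
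\]
Since $r'<2$, we have $\|\n(a\cdot u)\|_{r'}\le C\alpha\|u\|_{H^1}$. Then \eqref{vsplit}, \eqref{dual} and $u\in L^\infty(0,T;V)$ give
\begin{gather*}
\Big|\int\theta\,a\cdot u\Big|\le C\Lambda\omega\alpha\|u\|_{H^1},\qquad\int(\rho^\sharp+\bar\rho^\sharp)|a||u|\le Ct_0\alpha,\\
\int\rho|u|^2|\n\bar v|\le\beta H+\|\rho\|_2\|u\|_8^2\|\n\bar v^\sharp\|_4\le\beta H+Ct_0\alpha .
\end{gather*}
With \eqref{poincare}, \eqref{alpha} and Young's inequality we arrive at
\begin{equation}\label{Hineq}
H(t)+\int_{t_0}^t\|u\|_{H^1}^2\le C\sqrt{t_0}+C\int_{t_0}^t\big((1+\beta)H+\Lambda^2\alpha^2\omega^2\big).
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.} By \eqref{omega} and \eqref{Hineq}, the function $Z=H+\int_{t_0}^t\|u\|_{H^1}^2+\omega^2/t$ satisfies
\[
Z(t)\le C\sqrt{t_0}+C\int_{t_0}^t\big(1+\Lambda\alpha+\Lambda^2s\alpha^2\big)Z\,ds .
\]
Gronwall's lemma yields
\begin{equation}\label{final}
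\int_{t_0}^T\|u\|_{H^1}^2\le C\sqrt{t_0}\,\exp\Big(C\Lambda\sqrt{\log(T/t_0)}+C\Lambda^2\Big).
\end{equation}
By \eqref{alpha}, the right-hand side is at most $C\exp(-\frac12k^{1/3}+Ck^{5/18})$, which tends to $0$ as $k\to\infty$. Hence $v=\bar v$, and $\rho=\bar\rho$ by Lemma \ref{DL}. Theorem \ref{main} is proved. \qed

\medskip
To obtain Remark \ref{local}, run the existence proof on $[0,\tau_1]$, with \eqref{short} in place of Proposition \ref{H1}. If $\rho_0\in L^p$ with $p>2$, run the uniqueness proof without truncation. That is, take $\rho^\sharp=\bar\rho^\sharp=0$, $2<r<p$ and $\Lambda=1+\|\rho_0\|_p$, and let $t_0\to0$ in \eqref{final}.

\section{Nonexistence below $L^2$}

We prove Theorem \ref{ill}. For an integer $N\ge1$, let $\mathcal A_N\subset L^p_+\times V$ be the set of data that admit an $H^1$-solution on $[0,1/N]$ with $\|v(t)\|_{H^1}\le N$ a.e. It suffices to show that each $\mathcal A_N$ is closed and has empty interior.

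\begin{lem}
The set $\mathcal A_N$ is closed.
\end{lem}

\begin{proof}
Let $(\rho^n,v^n)$ be such solutions, with convergent data. By \eqref{major} we may assume that $(\rho^n,v^n)\rightharpoonup(\rho,v)$ weakly-$*$ in $L^\infty(L^p\times V)$. Fix $1<s<p$. The products $\rho^nv^n$ and $\rho^nv^n\otimes v^n$ are bounded in $L^\infty(L^s)$, and $L^s$ embeds compactly in $(H^1)'$. By the equations and Ascoli's theorem, $\rho^n$ is relatively compact in $L^\infty((H^1)')$, and $\rho^nv^n$ is relatively compact in $L^\infty(V')$.

The first fact gives $\rho^nv^n\rightharpoonup\rho v$. The second then gives $\iint\rho^n|v^n|^2\to\iint\rho|v|^2$. Expanding the square, we see that $\iint\rho^n|v^n-v|^2\to0$, and so $\rho^nv^n\otimes v^n\rightharpoonup\rho v\otimes v$. Thus the weak formulation passes to the limit. The energy inequality, \eqref{major} and the bound by $N$ persist by weak lower semicontinuity.
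\end{proof}

\begin{lem}
If $1<p<2$, the set $\mathcal A_N$ has empty interior.
\end{lem}

\begin{proof}
We insert two small heavy squares that move towards each other.

Suppose $\mathcal A_N$ contains a ball centred at $(\rho^*,v^*)$. By density we may assume that $\rho^*$ is bounded and that $v^*\in V\cap C_c^\infty(\Omega)$ equals a constant $c$ near some point $x_0$. Indeed, replacing a local stream function by its affine Taylor polynomial near $x_0$, by means of a cutoff, is an arbitrarily small change in $H^2$.

\medskip\noindent\textbf{Step 1: the data.} Let $\delta,h\in(0,1)$ and $S=(1-h)/\delta$. For $0\le s\le S$ let
\[
Q^+(s)=[1-\delta s,2-\delta s]\times[0,1],
\]
and let $Q^-(s)$ be its reflection in the line $y_1=0$. Take $\zeta\in C_c^\infty(\R^2)$ equal to $1$ near $[-2,2]\times[0,1]$, and a smooth $\eta$ with $\eta(r)=\pm1$ for $\pm r\ge\frac12$. The divergence-free field
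\[
W(s,y)=\delta\,(-\partial_2,\partial_1)\Big(y_2\,\zeta(y)\,\eta\Big(\frac{y_1}{1-\delta s}\Big)\Big)
\]
equals $\mp\delta e_1$ near $Q^\pm(s)$. Fix $1<\nu<2/p$. For small $\ell>0$ use the variables $s=t/\ell$ and $y=(x-x_0-ct)/\ell$, and set
\[
w(t,x)=v^*(x)+W(s,y),\qquad v_0=w(0),\qquad\rho_0=\rho^*+\ell^{-\nu}\mathbf 1_{\{y\in Q^+(0)\cup Q^-(0)\}}.
\]
Then $\|\rho_0-\rho^*\|_p\le2\ell^{2/p-\nu}$ and $\|v_0-v^*\|_{H^1}\le C\delta$, with $C$ independent of $h$ and $\ell$. Fix $\delta$ so small that these data belong to $\mathcal A_N$ for all small $\ell$. Then fix $h<2\delta^2/N^2$. From now on constants may depend on everything except $\ell$.

Let $(\rho,v)$ be a solution as in the definition of $\mathcal A_N$. By \eqref{major} its density is bounded. By Lemma \ref{DL},
\[
\rho=\rho^0+\ell^{-\nu}\big(\mathbf 1_{D^+(t)}+\mathbf 1_{D^-(t)}\big),\qquad0\le\rho^0\le\|\rho^*\|_\infty,\qquad|D^\pm(t)|=\ell^2,
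\]
where each of the three terms is transported by $v$.

\medskip\noindent\textbf{Step 2: the squares keep their velocities.} Put $\chi^\pm=\min\{1,\dist(y,Q^\pm(s))\}$, $a=w_t+w\cdot\n w$ and
\[
H=\int\rho|v-w|^2dx,\qquad J=\ell^{-\nu}\sum_\pm\int_{D^\pm(t)}(\chi^\pm)^2dx .
\]
Both $a$ and $(\partial_t+w\cdot\n)\chi^\pm$ vanish when $y$ is within a fixed distance of $Q^\pm(s)$. Hence, for $t\le S\ell$,
\[
|a|+|(\partial_t+w\cdot\n)\chi^\pm|\le\frac C\ell\chi^\pm,\qquad|\n w|+|\n\chi^\pm|\le\frac C\ell,\qquad\|a\|_2+\|\n w\|_2\le C.
\]
It follows that $\int\rho|a|^2\le C+CJ/\ell^2$. The transport equation gives $J'\le C(H+J)/\ell$, with $J(0)=0$. In \eqref{rel} we write $w_t+v\cdot\n w=a+(v-w)\cdot\n w$ and use $-\n v:\n(v-w)\le\frac14|\n w|^2$. We obtain
\[
H(t)\le C\int_0^t\Big(1+\frac H\ell+\ell\int\rho|a|^2\Big)\le C\int_0^t\Big(1+\frac{H+J}\ell\Big).
\]
By Gronwall's lemma, $H+J\le C\ell$ for a.e.\ $t\le S\ell$.

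\medskip\noindent\textbf{Step 3: the contradiction.} Choose times $t_\ell\le S\ell$ with $t_\ell/\ell\to S$ at which this bound holds and $\|\n v\|_2\le N$. At these times, in the variable $y$, we have $\|\n_yv\|_2\le N$, $|D^\pm|=1$ and
\[
\int_{D^\pm}\big(|v-w|^2+(\chi^\pm)^2\big)dy\le C\ell^{\nu-1}\longrightarrow0\qquad(\ell\to0).
\]
Therefore $|D^\pm\triangle Q^\pm(S)|\to0$, and $v\to c\mp\delta e_1$ in measure on $Q^\pm(S)$. By Poincar\'e's inequality, a subsequence converges weakly in $H^1((-2,2)\times(0,1))$. The limit equals $c\mp\delta e_1$ on $Q^\pm(S)$, and these squares are at distance $2h$. Integrating along horizontal segments across the gap gives $N^2\ge(2\delta)^2/(2h)$. This contradicts the choice of $h$.
\end{proof}

\appendix
\section{Auxiliary results}

For $1<r<\infty$, the solution $(w,q)$, $w\in V$, of the Stokes system $-\Delta w+\n q=g$ satisfies
\begin{equation}\label{stokes}
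\|w\|_{W^{2,r}}+\|q\|_{W^{1,r}}\le C_r\|g\|_r ;
\end{equation}
see \cite[Theorem IV.6.1]{Galdi}. On the torus, we subtract from $g$ its mean and take $w$ with mean zero.

For $v,w\in V$ and $q\in H^1$,
\begin{equation}\label{clms}
\Big|\int q\tr(\n v\n w)\Big|\le C\|\n q\|_2\|\n v\|_2\|\n w\|_2 .
\end{equation}
Indeed, $\tr(\n v\n w)=\sum_i\partial_iv\cdot\n w^i$ is a sum of div--curl products, so it lies in the Hardy space \cite{CLMS}, while $\dot H^1\subset BMO$ in two dimensions. In a bounded domain one first extends $v$ and $w$ by zero, and $q$ minus its mean by a Sobolev extension operator.

For $\rho\in L^2_+$ of mass $M>0$ and $g\in H^1$,
\begin{equation}\label{poincare}
\|g\|_{H^1}\le CM^{-1/2}\|\sqrt\rho\,g\|_2+C\big(1+M^{-1}\|\rho\|_2\big)\|\n g\|_2 .
\end{equation}
This follows from Poincar\'e's inequality, since the mean $\bar g$ obeys $M|\bar g|\le\sqrt M\|\sqrt\rho\,g\|_2+\|\rho\|_2\|g-\bar g\|_2$.

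We use the theory of DiPerna and Lions \cite[Section II]{DL} in the following form. In a bounded domain it is applied after extension by zero.

\begin{lem}\label{DL}
Let $v\in L^2(0,T;V)$ and $\rho_0\in L^p$, $2\le p<\infty$. The mass equation has exactly one weak solution in $L^\infty(0,T;L^2)$. This solution belongs to $C([0,T];L^p)$ and satisfies \eqref{equi}, and $\Phi(\rho)$ is a solution for every Lipschitz $\Phi$. If $v^n\to v$ in $L^2(0,T;V)$ and $\rho_0^n\to\rho_0$ in $L^2$, then $\rho^n\to\rho$ in $C([0,T];L^2)$.
\end{lem}

Finally we recall the standard relative energy inequality; compare \cite[Section 2.5]{Lions}.

\begin{lem}\label{relative}
Let $(\rho,v)$ be an $H^1$-solution with $p\ge2$, and let $w\in L^\infty(0,T;V\cap W^{1,4})$ with $w_t\in L^2(0,T;L^4)$. Then for a.e.\ $t$
\begin{multline}\label{rel}
\frac12\int\rho|v-w|^2(t)+\int_0^t\!\!\int\n v:\n(v-w)\\
\le\frac12\int\rho_0|v_0-w(0)|^2-\int_0^t\!\!\int\rho(v-w)\cdot(w_t+v\cdot\n w).
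\end{multline}
If \eqref{energy} holds and $\sqrt\rho\,v\in C([0,T];L^2)$, then there is equality for every $t$.
\end{lem}

\begin{proof}
We have $\rho\in L^\infty(L^2)$ and $\rho v,\ \rho v\otimes v\in L^\infty(L^{4/3})$. So, by approximation, $w$ is an admissible test function in the momentum equation, and $|w|^2/2$ is admissible in the mass equation. Subtract the first identity from the second, and add half the energy inequality.
\end{proof}

\section{Properties of the class $\K$}\label{appB}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $f\ge0$ satisfy Carleman's condition, and put $m(k)=\#\{n\ge2:e\|f\|_n\le k\}$. For every $n\ge2$,
\[
\eps_f(k)^2\le\int_{\{f>k\}}f^2\le k^2\big(\|f\|_n/k\big)^n .
\]
Taking $n$ as large as possible in the set counted by $m(k)$, we get $\log^+(1/\eps_f(k))\ge\frac12m(k)-\log k$. Since
\[
\int_1^\infty m(k)\frac{dk}{k^{3/2}}=2\sum_{n\ge2}\max\{1,e\|f\|_n\}^{-1/2}=\infty ,
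\]
we conclude that $f\in\K$. Functions in $\mathcal L$, $\mathcal Y_0$ or $L^{\exp}$ satisfy $\|f\|_p=O(p)$. So do functions in $BMO$, by the John--Nirenberg inequality.

(ii) For each $k$, the map $f\mapsto\eps_f(k)$ is continuous on $L^p_+$. By Fatou's lemma, the integral in \eqref{class} is a lower semicontinuous function of $f$. The set where it is infinite is therefore a $G_\delta$. This set is dense because it contains $L^\infty_+$, and removing the point $0$ changes neither property.
\end{proof}

The proof of (ii) applies unchanged, for any $1<p<\infty$, to the class defined with $\|(f-k)_+\|_p$. Also, $\bigcup_{p>2}L^p_+$ is meagre in $L^2_+$, so a generic element of $\K$ belongs to no $L^p$ with $p>2$.

\begin{example}
Let $f=|\log|x||^\beta$, $\beta>0$, on a small disc centred at $0\in\Omega$, and $f=0$ elsewhere. Then $f\in\K$ if and only if $\beta\le2$, whereas $f\notin\mathcal L$ for every $\beta$.
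\end{example}

\begin{proof}
We have $\|f\|_p\simeq p^\beta$. This excludes $\mathcal L$ and gives Carleman's condition for $\beta\le2$. For large $k$,
\[
\eps_f(k)^2\ge|\{f>k+1\}|=\pi\exp\big(-2(k+1)^{1/\beta}\big),
\]
so the integral in \eqref{class} converges if $\beta>2$.
\end{proof}

\end{document}
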